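\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\con}{\mathsf{con}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Sur}{\mathsf{Sur}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Bun}{\mathsf{Bun}}
\newcommand{\En}{\mathsf{En}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\rmap}{\mathbb R\mathrm{map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sD}{\mathcal D}
\newcommand{\sT}{\mathcal T}
\newcommand{\smin}{\smallsetminus}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Fiber bundles and descent]{Configuration categories of fiber bundles\\ and descent for covering spaces}
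\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57R40, 55R80, 55P60, 55P91}

\begin{abstract}
We show that derived maps between configuration categories lift functorially to the total spaces of fiber bundles. This extends a theorem of Boavida de Brito and Weiss on covering spaces. For principal $G$-coverings the lifting map lands in homotopy fixed points. For targets of dimension at least $3$, it is always a $p$-adic equivalence if and only if $G$ is a finite $p$-group.
\end{abstract}
\maketitle

\section{Introduction}

The configuration category $\con(M)$ of a topological manifold $M$ is an $\infty$-category over $\Fin$, the category of the sets $\underline n=\{1,\dots,n\}$ for $n\ge0$. Its objects are the ordered configurations in $M$. Its morphisms are motions in which points may merge but may not separate again \cite{Andrade,BW1}. Injective continuous maps induce functors over $\Fin$. So the space $\emb(L,M)$ of such maps comes with a map to
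\[ R(L,M):=\rmap_{\Fin}(\con(L),\con(M)), \]
and much of embedding calculus can be phrased as a comparison of these two spaces.

Boavida de Brito and Weiss have shown that derived maps admit two operations familiar from embeddings. One can take products \cite{BW2}, and one can lift to covering spaces \cite[Thm.~1.1]{BW3}. Their torus trick \cite{BW4} depends on the second. Related results are the product formula of Dwyer, Hess and Knudsen \cite{DHK}, a lifting lemma for smooth embedding calculus due to Krannich and Kupers \cite{KK}, and Matsuoka's description of locally constant factorization algebras on a fiber bundle \cite{Mat}.

This paper answers two questions which those results leave open. Can derived maps be lifted along arbitrary fiber bundles? And can a derived map be recovered from its lift to a regular covering space?

\subsection{Statement of results}
Manifolds are Hausdorff, second countable and without boundary. A \emph{bundle} is a locally trivial map of manifolds whose fibers are manifolds. Let
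\[ \pi_L\colon E_L\to L,\qquad \pi_M\colon E_M\to M \]
be bundles, with fibers $F_x$ and $F'_y$. Write $\emb(\pi_L,\pi_M)$ for the space of pairs of injective maps $f\colon L\to M$, $g\colon E_L\to E_M$ such that $\pi_Mg=f\pi_L$.

For $1\le k\le\infty$ let $\con(M;k)$ be the full subcategory of configurations with at most $k$ points, and define $R(L,M;k)$ accordingly. We omit $k$ when it is $\infty$. Restricting $\phi\in R(L,M;k)$ to singletons gives an underlying map $f\colon L\to M$. The spaces $R(F_x,F'_y;k)$ form a fibration over $L\times M$. Let $R(\pi_L,\pi_M;k)$ be the space of pairs consisting of such a $\phi$ and a section of that fibration over the graph of $f$.

\begin{thm}\label{thm-lift}
For all bundles $\pi_L,\pi_M$ and all $1\le k\le\infty$ there is a map $\Psi$ and a homotopy commutative square
\[
\xymatrix@C=35pt@R=18pt{
\emb(\pi_L,\pi_M)\ar[r]\ar[d] & \emb(E_L,E_M)\ar[d]\\
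R(\pi_L,\pi_M;k)\ar[r]^-{\Psi} & R(E_L,E_M;k).
}
\]
The four terms are morphism spaces of $\infty$-categories, with bundles as objects on the left and manifolds on the right, and the square comes from a commutative square of functors.
\end{thm}

For covering spaces, $R(\pi_L,\pi_M)$ is the space called $q^*R(L,M)$ in \cite{BW3}: a point is a derived map together with a fiberwise injective lift $E_L\to E_M$ of its underlying map. So the main theorem of \cite{BW3} is the case of $0$-dimensional fibers.

\begin{cor}\label{cor-pullback}
Let $E\to M$ be a bundle. Every $\phi\in R(L,M;k)$, with underlying map $f$, determines an element of $R(f^*E,E;k)$. This is an equivalence if $\phi$ is.
\end{cor}

For the second question let $G$ be a countable group and let $\pi_L,\pi_M$ be principal $G$-coverings. The group acts by conjugation on the discrete fibers of $R(\pi_L,\pi_M)\to R(L,M)$. The fiberwise fixed points form the space
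\[ R^G(L,M):=R(L,M)\times_{\map(L,M)}\map(E_L,E_M)^G. \]
The functoriality in theorem~\ref{thm-lift} makes $\Psi$ equivariant, so it induces
\[ \Phi\colon R^G(L,M)\longrightarrow R(E_L,E_M)^{hG}. \]
The best one could hope for is that $\Phi$ is an equivalence. This fails in general, but there is a $p$-adic substitute.

Fix a prime $p$. For a space $Z$ let $Z^\wedge$ be obtained by $p$-completing the universal covers of its components. More precisely, apply Bousfield--Kan completion fiberwise to the map from $Z$ to its $1$-type. A \emph{multipatch} in $L$ is an open subset homeomorphic to a finite disjoint union of euclidean spaces. Let $\sD(L)$ be the poset of multipatches, and put
\[ \hat R(L,M)=\lim_{V\in\sD(L)}R(V,M)^\wedge,\qquad \hat R^G(L,M)=\lim_{V\in\sD(L)}R^G(V,M)^\wedge. \]
Without the completions, these homotopy limits are $R(L,M)$ and $R^G(L,M)$. The map $\Phi$ induces $\hat\Phi\colon\hat R^G(L,M)\to\hat R(E_L,E_M)^{hG}$.

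\begin{thm}\label{thm-descent}
Fix $m\ge3$. In \textup{(i)} and \textup{(ii)}, ``always'' means for all $L$, all $M$ of dimension $m$ and all principal $G$-coverings of these.
\begin{itemize}
\item[(i)] $\hat\Phi$ is always an equivalence if and only if $G$ is a finite $p$-group.
\item[(ii)] $\Phi$ is always an equivalence if and only if $G$ is trivial.
\item[(iii)] Let $G$ be a finite $p$-group and let $L,M$ be arbitrary. Then all homotopy groups of all homotopy fibers of $\Phi$ are uniquely $p$-divisible. If $\dim M\le2$, then $\Phi$ is an equivalence.
\end{itemize}
\end{thm}

There is no codimension hypothesis. The positive statements rest on the generalized Sullivan conjecture. In turn they give a form of that conjecture for the spaces $\emb^s$ of smooth embeddings.

\begin{cor}\label{cor-smooth}
Let $G$ be a finite $p$-group and let $L,M$ be smooth, with $\dim M-\dim L\ge3$. Then all homotopy groups of all homotopy fibers of
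\[ \emb^s(E_L,E_M)^G\longrightarrow\emb^s(E_L,E_M)^{hG} \]
are uniquely $p$-divisible.
\end{cor}

The divisibility statements concern $\pi_n$ for $n\ge1$; they do not say that the fibers are nonempty or connected.

\medskip
The proof of theorem~\ref{thm-lift} follows the two-step plan of \cite{BW3}. In section~\ref{sec-conf} we define an intermediate category $\con(\pi)$ for any bundle $\pi\colon E\to M$. In section~\ref{sec-wreath} we identify it with a twisted wreath product of the configuration categories of base and fiber. In section~\ref{sec-forget} we show that $\con(E)$ is a localization of it. Wreath products play a similar role in Lurie's proof of the additivity theorem \cite[\S5.1.2]{HA} and in Cepek's work on euclidean configurations \cite{Cepek}. Section~\ref{sec-lift} completes the proof. Section~\ref{sec-descent} has the positive results on descent, and section~\ref{sec-fail} has the counterexamples.

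\section{Configurations in a bundle}\label{sec-conf}

We use quasi-categories and identify spaces with their singular complexes. Limits, colimits and fibers are homotopical unless they are called strict. We write $C^\simeq$ for the maximal subgroupoid of $C$.

For a string $\sigma=(I_0\to\cdots\to I_n)$ in $\Fin$, consider the poset of pairs $(i,a)$ with $a\in I_i$, where $(i,a)\le(j,b)$ if $i\le j$ and $a$ maps to $b$. Let $\cyl(\sigma)$ denote its nerve, and also the realization of that nerve. It projects to $\Delta^n$. The fiber over $z\in\Delta^n$ is $I_{\min z}$, where $\min z$ is the least index of a nonzero barycentric coordinate of $z$. A map out of $\cyl(\sigma)$ is \emph{fiberwise injective} if it is injective on each of these fibers.

Let $\Sur$ be the category whose objects are the surjections $u\colon I\to J$ in $\Fin$ and whose morphisms are all commutative squares.

\begin{defn}
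An $n$-simplex of $\con(M)$ is a string $\sigma$ together with a fiberwise injective continuous map $\cyl(\sigma)\to M$.

For a bundle $\pi\colon E\to M$, an $n$-simplex of $\con(\pi)$ is a string $\sigma\to\tau$ in $\Sur$ together with a commutative square
\[
\xymatrix@R=14pt{
\cyl(\sigma)\ar[r]\ar[d]_e & \cyl(\tau)\ar[d]^x\\
E\ar[r]^\pi & M
}
\]
in which $e$ and $x$ are continuous and fiberwise injective.
\end{defn}

This model of $\con(M)$ is also used in \cite{Haya}. There are forgetful maps $\con(E)\leftarrow\con(\pi)\to\con(M)$. For $\pi=\id_M$ they are trivial fibrations, so what we prove about $\con(\pi)$ applies to $\con(M)$.

A \emph{box} is an open set $V\subset E$ such that $\pi|V\colon V\to\pi(V)$ is isomorphic to a finite disjoint union of projections $I_j\times\RR^d\times\RR^m\to\RR^m$, with each $I_j$ finite and nonempty. The origins, suitably numbered, form an object of $\con(\pi|V)$ which we call a \emph{center}. Every object of $\con(\pi)$ is the center of a box. The boxes for $\id_M$ are the multipatches.

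\begin{lem}\label{lem-basic}
\begin{itemize}
\item[(a)] $\con(\pi)$ is an $\infty$-category and $\con(\pi)\to\Sur$ is an isofibration.
\item[(b)] If $V\subset E$ is open and $\pi|V$ is a bundle, then $\con(\pi|V)\to\con(\pi)$ is equivalent to a right fibration.
\item[(c)] If $V$ is a box with center $b$, then $b$ is terminal in $\con(\pi|V)$. Hence $\con(\pi|V)\simeq\con(\pi)_{/b}$.
\end{itemize}
\end{lem}

\begin{proof}
For $u\colon I\to J$ in $\Sur$ let
\[ Z(u)=\{(e,x)\in E^I\times M^J\mid \pi e=xu\}, \]
stratified by the equivalence relations which $e$ and $x$ induce on $I$ and $J$. Suppose first that $E$ is a box whose center lies over $u_0\in\Sur$. Then $Z(u)$ is a disjoint union of vector spaces, one for each morphism $u\to u_0$. Each is stratified by a finite arrangement of linear subspaces, so it is the product of its smallest stratum with the cone on a stratified sphere. For general $\pi$, every point of $Z(u)$ is the origin of such a vector space for a suitable box. Thus $Z(u)$ is conically stratified.

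For a conically stratified space $Z$, let $\En(Z)$ consist of the singular simplices $s$ such that each $s(z)$ lies in the stratum of the image of the vertex $\min z$. This is the opposite of the exit path category. By \cite[Thm.~A.6.4]{HA} it is an $\infty$-category, and its equivalences are the paths which stay in one stratum. The relative nerve \cite[\S3.2.5]{HTT} of the contravariant functor $u\mapsto\En(Z(u))$ is a cartesian fibration over $\Sur$. Comparing definitions, $\con(\pi)$ is the full subcategory of it spanned by the pairs $(e,x)$ with $e$ and $x$ injective. This proves (a). It also shows that a morphism to an object $b$ over $u_0$ consists of a morphism $\alpha\colon u\to u_0$ and a morphism to $\alpha^*b$ in $\En(Z(u))$ from an injective pair.

For (b) it is therefore enough to show that $\En(Z')\to\En(Z)$ is equivalent to a right fibration when $Z'\subset Z$ is open. The space $\Fun(\Delta^1,\En(Z))^\simeq$ is the disjoint union, over pairs of strata, of the spaces of paths $\omega$ with $\omega([0,1))$ in the first stratum and $\omega(1)$ in the second. Evaluation at $1$ is a fibration. So we must show that the paths in $Z'$ include by a weak equivalence into the paths which end in $Z'$. Replacing $\omega(t)$ by $\omega(1-s+st)$ and letting $s$ decrease from $1$ moves any compact family of the latter into $Z'$, and it preserves the former.

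For (c) it is enough to show that the origin is terminal in $\En(Z)$ when $Z$ is a linearly stratified vector space. The homotopy $(t,v)\mapsto(1-t)v$ defines a natural transformation from the identity to the constant functor at $0$. It is the identity at the object $0$, so that object is terminal.
\end{proof}

A morphism of $\con(M)$ over a bijection is a path of configurations, so $\con(M)\to\Fin$ is conservative. The constructions are functorial in families: an $n$-simplex of $\emb(L,M)$ acts on an $n$-simplex of $\con(L)$ by means of the projection $\cyl(\sigma)\to\Delta^n$, and similarly for bundles. The next lemma connects our model to the one used in \cite{BW3}.

\begin{lem}
The $\infty$-category $\con(M)$ presents the particle model of \cite[\S3.1]{BW1}, naturally in families of injective maps.
\end{lem}

\begin{proof}
Give the set $Y_n$ of $n$-simplices of $\con(M)$ the compact-open topology. The summand indexed by $\sigma$ has singular complex $\Fun_{\Fin}(\Delta^n,\con(M))$. So $Y$ is the fiberwise complete Segal space over $\Fin$ associated with $\con(M)$.

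Let $P$ be the particle model. Let $Q^n$ be the nerve of the topological category of Moore paths in $\Delta^n$ along which $\min$ does not decrease; its object space is the disjoint union of the level sets of $\min$. By convexity, the projection from $Q^n$ to the nerve of $[n]$ is a degreewise equivalence. A point of $Y_n$ over $\sigma$ determines a map $Q^n\to P$ over $\Fin$, by following the points of $\cyl(\sigma)$ along paths. This gives maps
\[ Y_n\longrightarrow\coprod_\sigma\rmap_{\Fin}(Q^n,P)\simeq P_n, \]
natural in $[n]$ and continuously natural in $M$. In degree $0$ we get the identity. In degree $1$ we get the inclusion of those reverse exit paths which have no collision before the last moment. Over each target configuration that is an equivalence, by Miller's theorem \cite[Thm.~4.9]{DMiller} as applied in \cite[\S3.1]{BW1}. Both sides are Segal spaces, so all the maps are equivalences.
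\end{proof}

\section{Assembling vertical configurations}\label{sec-wreath}

For an $\infty$-category $A$, let $\Fam(A)$ be the $\infty$-category of finite families in $A$. An $n$-simplex is a string $\tau$ in $\Fin$ together with a simplicial map $\cyl(\tau)\to A$. Let $\Fin_*=\Fin_{\underline1/}$, and for $C$ over $\Fin$ put $C_*=C\times_{\Fin}\Fin_*$. Since $\cyl(\tau)=\Delta^n\times_{\Fin}\Fin_*$, we have
\[ \Fun_{\Fin}(C,\Fam(A))\cong\Fun(C_*,A). \]
The map $\Fin_*\to\Fin$ is a left fibration, so $C\mapsto C_*$ preserves categorical equivalences \cite[Prop.~3.3.1.3]{HTT}. Therefore $\Fam$ is a right Quillen functor for the Joyal model structures. In particular it preserves isofibrations between $\infty$-categories.

By definition $\con(M)\subset\Fam(M)$. The adjoint functor $\con(M)_*\to M$ takes a configuration with a marked point to that point.

\begin{lem}\label{lem-base}
For $k\ge1$ the map $\con(M;k)_*\to M$ is a weak homotopy equivalence.
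\end{lem}

\begin{proof}
The singletons form a full subcategory which is mapped isomorphically to $M$. Restriction to the marked point is right adjoint to the inclusion of this subcategory. So the inclusion is a weak homotopy equivalence.
\end{proof}

Write $\Fin^+$ and $\con^+$ for the full subcategories of nonempty sets and configurations. Taking a surjection to the family of its fibers, each numbered in increasing order, defines a functor $\Sur\to\Fam(\Fin^+)$. It is fully faithful and surjective on objects, hence a trivial fibration.

\begin{defn}
The \emph{vertical configuration category} $A_\pi$ is the strict fiber over $\underline1$ of $\con(\pi)\to\con(M)\to\Fin$. An $n$-simplex is a string $\sigma$ in $\Fin^+$, a singular simplex $\Delta^n\to M$, and a fiberwise injective map $\cyl(\sigma)\to E$ covering it. There is a forgetful functor $A_\pi\to M\times\Fin^+$.
\end{defn}

\begin{lem}\label{lem-vertical}
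The map $A_\pi\to M$ is an isofibration. Its fiber over $x$ is $\con^+(F_x)$.
\end{lem}

\begin{proof}
The pullback of $\pi$ along a singular simplex is a trivial bundle $\Delta^n\times F$. A trivialization identifies the pullback of $A_\pi$ with $\Delta^n\times\con^+(F)$. So the map is an inner fibration. For $n=1$, an edge which is constant in $\con^+(F)$ stays in one stratum and is therefore an equivalence. This provides the required lifts of equivalences.
\end{proof}

\begin{prop}\label{prop-wreath}
There is a homotopy cartesian square, natural in $\pi$,
\[
\xymatrix@R=16pt{
\con(\pi)\ar[r]\ar[d] & \Fam(A_\pi)\ar[d]\\
\con(M)\ar[r] & \Fam(M).
}
\]
\end{prop}

\begin{proof}
A simplex $(\sigma\to\tau,e,x)$ of $\con(\pi)$ restricts, over each simplex of $\cyl(\tau)$, to a simplex of $A_\pi$. This defines the upper arrow. By lemma~\ref{lem-vertical} the right-hand arrow is an isofibration, so the strict pullback $P$ is a homotopy pullback.

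An $n$-simplex of $P\times_{\Fam(\Fin^+)}\Sur$ consists of a string $\sigma\to\tau$ in $\Sur$, a fiberwise injective map $x\colon\cyl(\tau)\to M$, and a map $e\colon\cyl(\sigma)\to E$ covering $x$ which is injective on the fibers of $\cyl(\sigma)\to\cyl(\tau)$. Because $x$ is fiberwise injective, the last condition holds if and only if $e$ is fiberwise injective. Thus $\con(\pi)\cong P\times_{\Fam(\Fin^+)}\Sur$, and $\con(\pi)\to P$ is a trivial fibration.
\end{proof}

\section{Forgetting the base}\label{sec-forget}

For a functor $\gamma\colon P\to C$, let $W(\gamma)\subset P$ be the subcategory of the morphisms which $\gamma$ takes to equivalences. Call $\gamma$ \emph{good} if $W(\gamma)\to C^\simeq$ is a weak homotopy equivalence. The following criterion is a variant of arguments in \cite{BW2} and \cite[Prop.~2.19]{AF}; see also \cite[App.~A]{Arakawa}.

\begin{lem}\label{lem-criterion}
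Suppose that $\gamma$ and all the slice functors $\gamma_{/b}\colon P_{/b}\to C_{/\gamma(b)}$ are good. Then $\gamma$ is a localization at $W(\gamma)$. The same holds for the base change of $\gamma$ to any full subcategory of $C$.
\end{lem}

\begin{proof}
Let $N_n(\gamma)\subset\Fun(\Delta^n,P)$ be the subcategory of the natural transformations with all components in $W(\gamma)$. By Mazel-Gee's theorem \cite{MG}, the $\infty$-category generated by the simplicial space $[n]\mapsto|N_n(\gamma)|$ is $P[W(\gamma)^{-1}]$. So it suffices to show that
\begin{equation}\label{eqn-rezk}
N_n(\gamma)\longrightarrow\Fun(\Delta^n,C)^\simeq
\end{equation}
is a weak homotopy equivalence for every $n$. Passing to a full subcategory of $C$ only selects components in \eqref{eqn-rezk}, so the last statement follows too.

We use induction on $n$, for all functors which satisfy the hypothesis. The case $n=0$ is goodness. A slice of a slice is a slice, so $\gamma_{/b}$ also satisfies the hypothesis. Evaluation at the last vertex is a cocartesian fibration $N_n(\gamma)\to W(\gamma)$, with fiber $N_{n-1}(\gamma_{/b})$ over $b$. Factor \eqref{eqn-rezk} as
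\[ N_n(\gamma)\to W(\gamma)\times_{C^\simeq}\Fun(\Delta^n,C)^\simeq\to\Fun(\Delta^n,C)^\simeq. \]
The first arrow is a map of cocartesian fibrations over $W(\gamma)$. It is a weak homotopy equivalence on fibers by induction, hence a weak homotopy equivalence. The second is the base change of $W(\gamma)\to C^\simeq$ along a Kan fibration.
\end{proof}

We regard $\con(\pi)$ as a category over $\Fin$ by way of $\con(E)$. Let $\con(\pi;k)$ be the preimage of $\con(E;k)$. For covering spaces the next theorem corresponds to \cite[Thm.~4.1]{BW3}, and we use exit paths in the same way.

\begin{thm}\label{thm-loc}
For every bundle $\pi$ and every $k$, the functor $\con(\pi;k)\to\con(E;k)$ is a localization at the morphisms which lie over bijections.
\end{thm}

\begin{proof}
Let $\gamma\colon\con(\pi)\to\con(E)$ be the forgetful functor. Since $\con(E)\to\Fin$ is conservative, $W(\gamma)$ consists of the morphisms over bijections. By lemma~\ref{lem-basic}(c), each slice of $\gamma$ is equivalent to the forgetful functor of the bundle $\pi|V$ for a box $V$. By lemma~\ref{lem-criterion} it therefore suffices to show that $\gamma$ is good, for every bundle.

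Both $W(\gamma)$ and $\con(E)^\simeq$ map by isofibrations to the groupoid $\Fin^\simeq$. So we may compare their strict fibers over a set $I$. The second fiber is the space $Q=\emb(I,E)$. Stratify $Q$ by the equivalence relation which $\pi e$ induces on $I$. Boxes provide linear charts as before, so $Q$ is conically stratified.

A simplex of the first fiber consists of a string $J_0\to\cdots\to J_n$ of quotients of $I$ and a map $e\colon\Delta^n\to Q$, such that $\pi e(z)$ and $I\to J_{\min z}$ induce the same equivalence relation for all $z$. Indeed $x$ is determined by $e$, because $I\times\Delta^n\to\cyl(\tau)$ is a quotient map. The category of surjections out of $I$ maps by a trivial fibration to the poset of equivalence relations on $I$. Hence the first fiber maps by a trivial fibration to $\En(Q)$. Finally, for a manifold $Q$ with a conical stratification over a finite poset, $\En(Q)\to Q$ is a weak homotopy equivalence \cite[Cor.~A.9.4]{HA}.
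\end{proof}

\section{Lifting derived maps}\label{sec-lift}

Let $\sT$ be the $\infty$-category of triples $(C,K,A)$, where $C$ is an $\infty$-category over $\Fin$, $K$ is a space and $A$ is an $\infty$-category, equipped with functors
\[ C_*\to K,\qquad A\to K\times\Fin^+. \]
Let $\Bun$ be the $\infty$-category of bundles, with morphism spaces $\emb(\pi_L,\pi_M)$. Our constructions define a functor
\[ t_k\colon\Bun\to\sT,\qquad t_k(\pi)=(\con(M;k),\,M,\,A_{\pi,k}), \]
where $A_{\pi,k}\subset A_\pi$ consists of the configurations with at most $k$ points.

\begin{lem}\label{lem-maps}
The space of morphisms $t_k(\pi_L)\to t_k(\pi_M)$ is $R(\pi_L,\pi_M;k)$. For covering spaces and $k\ge2$ it is the space of pairs consisting of $\phi\in R(L,M;k)$ and a fiberwise injective lift $E_L\to E_M$ of the underlying map.
\end{lem}

\begin{proof}
By lemma~\ref{lem-base}, a functor $\phi$ between the first entries extends in a contractible space of ways to the second entries. The extension is the underlying map $f$. What remains is a functor $A_{\pi_L,k}\to f^*A_{\pi_M,k}$ over $L\times\Fin^+$. An $\infty$-category over the space $L$ is the same as a local system of $\infty$-categories on $L$. So by lemma~\ref{lem-vertical} these functors form the section space with fibers
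\[ \rmap_{\Fin}(\con^+(F_x;k),\con^+(F'_{f(x)};k))\simeq R(F_x,F'_{f(x)};k). \]
The equivalence holds because $\con$ and $\Fin$ arise from $\con^+$ and $\Fin^+$ by adjoining an initial object.

If $F$ is discrete, then $\con(F)$ is the ordinary category of injections $I\to F$. A functor $\con(F;k)\to\con(F';k)$ over $\Fin$ is then determined by a map $F\to F'$. For $k\ge2$ exactly the injective maps occur.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-lift} and corollary~\ref{cor-pullback}]
Given a triple, form the pullback
\[ C\times_{\Fam(K)}\Fam(A). \]
Map it to $\Fin$ by way of $\Fam(\Fin^+)\simeq\Sur$ and the source functor. Restrict to the objects over sets of cardinality at most $k$, and invert the morphisms which lie over bijections. Call the result $\Lambda_k(C,K,A)$. Each step is functorial, so $\Lambda_k$ is a functor from $\sT$ to $\infty$-categories over $\Fin$.

If $I\to J$ is surjective and $|I|\le k$, then $J$ and all the fibers have at most $k$ elements. So proposition~\ref{prop-wreath} and theorem~\ref{thm-loc} give equivalences
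\[ \Lambda_kt_k(\pi)\xleftarrow{\ \simeq\ }\con(\pi;k)[W^{-1}]\xrightarrow{\ \simeq\ }\con(E;k), \]
where $W$ consists of the morphisms over bijections. They are induced by maps of simplicial sets which commute strictly with the action of families of bundle embeddings. Hence they are natural equivalences of functors on $\Bun$. This is the required square of functors, and $\Psi$ is the effect of $\Lambda_k$ on morphism spaces.

For the corollary, note that $A_{f^*\pi}=f^*A_\pi$. So $\phi$ extends to a morphism $t_k(f^*\pi)\to t_k(\pi)$, which is an equivalence if $\phi$ is. Apply $\Lambda_k$.
\end{proof}

For $\pi=\id_M$ we have $A_\pi=M\times\{\underline1\}$. On triples with $A\simeq K\times\{\underline1\}$, the pullback above is naturally $C$. Therefore
\begin{equation}\label{eqn-identity}
\Psi\colon R(\id_L,\id_M)\to R(L,M)\quad\text{is an equivalence.}
\end{equation}

\section{Descent}\label{sec-descent}

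From now on $k=\infty$, the bundles $\pi_L,\pi_M$ are principal $G$-coverings, $E=E_M$ and $m=\dim M$. We use three standard properties of $Z\mapsto Z^\wedge$. They follow from \cite{BK} by passing to universal covers.
\begin{itemize}
\item[(C1)] It preserves finite products.
\item[(C2)] If $Z\to B$ has simply connected fibers, then the fibers of $Z^\wedge\to B^\wedge$ are their $p$-completions.
\item[(C3)] The fibers of $Z\to Z^\wedge$ are connected simple spaces with uniquely $p$-divisible homotopy groups.
\end{itemize}
We also use Lurie's Seifert--van Kampen theorem \cite[Thm.~A.3.1]{HA}. It says that a space is the colimit of a diagram of open subsets if, for each point, the indices of the subsets containing it span a weakly contractible category.

\subsection{Reduction to configuration spaces}
For an open subset $O$ of a manifold $N$, let $h_O$ be the presheaf on $\con(N)$ which classifies the right fibration $\con(O)\to\con(N)$. It is representable if $O$ is a multipatch. The next lemma is a form of the cosheaf property in \cite[\S3]{BW1}.

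\begin{lem}\label{lem-cosheaf}
For a continuous map of manifolds $\rho\colon N\to L$, the presheaf $\colim_{V\in\sD(L)}h_{\rho^{-1}V}$ is terminal. Moreover
\[ R(N,M)\simeq\lim_{V\in\sD(L)}R(\rho^{-1}V,M),\qquad \hat R(N,M)\simeq\lim_{V\in\sD(L)}\hat R(\rho^{-1}V,M). \]
\end{lem}

\begin{proof}
The multipatches containing a given finite subset of $L$ form a cofiltered poset. So $\colim_V\emb(I,\rho^{-1}V)\simeq\emb(I,N)$ for every finite $I$. For a right fibration $P\to C$ we have
\[ \Fun(\Delta^n,P)^\simeq\simeq\Fun(\Delta^n,C)^\simeq\times_{C^\simeq}P^\simeq. \]
It follows that $\con(N)$ is the colimit of the $\con(\rho^{-1}V)$, both as a right fibration over $\con(N)$ and as an $\infty$-category. This proves the first two claims.

For the third, let $\mathcal Z$ be the presheaf $y\mapsto\rmap_{\Fin}(\con(N)_{/y},\con(M))^\wedge$ on $\con(N)$. Then $\map(h_O,\mathcal Z)=R(O,M)^\wedge$ for multipatches $O$. The first claim, applied to $\id_O$, gives $\map(h_O,\mathcal Z)=\hat R(O,M)$ for all open $O$. Now apply the first claim to $\rho$.
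\end{proof}

Since $L\simeq\colim_VV$, the space $\map(E_L,E)^G$ of maps $L\to M$ over $BG$ also satisfies the limit formula. Hence so does $R^G(L,M)$. Therefore $\Phi$ is the limit over $V\in\sD(L)$ of the maps
\[ \Phi_V\colon R^G(V,M)\to R(\pi_L^{-1}V,E)^{hG}. \]
We define $\hat\Phi$ as the limit of the composites
\[ R^G(V,M)^\wedge\to\big(R(\pi_L^{-1}V,E)^\wedge\big)^{hG}\to\hat R(\pi_L^{-1}V,E)^{hG}. \]
If $G$ is finite, then $\pi_L^{-1}V$ is a multipatch and the second arrow is an equivalence.

\begin{lem}\label{lem-local}
Let $V=\coprod_{s\in S}V_s$ be a multipatch with center $S$. Then the square of evaluation and restriction maps
\[
\xymatrix@R=14pt{
R(V,M)\ar[r]\ar[d] & \prod_sR(V_s,M)\ar[d]\\
\emb(S,M)\ar[r] & M^S
}
\]
is cartesian. If $U$ is a euclidean neighborhood of $y\in M$, the fiber of $R(V_s,M)\to M$ over $y$ is $R(V_s,U)$. Finally, $\emb(S,M)\to R(S,M)$ is an equivalence.
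\end{lem}

\begin{proof}
Let $y\in\emb(S,M)$ be the center of a multipatch $U=\coprod U_s$. The category $\con(V)$ has a terminal object and $\con(M)\to\Fin$ is conservative. So the fiber of the left-hand arrow over $y$ is the space of functors $\con(V)\to\con(M)_{/y}\simeq\con(U)$ over $\Fin_{/S}$. Under $\Fin_{/S}\simeq\Fin^S$ we have $\con(U)\simeq\prod\con(U_s)$, and likewise for $V$. Thus the fiber is
\[ \prod_s\rmap_{\Fin}\Big(\prod_{s'}\con(V_{s'}),\,\con(U_s)\Big), \]
where in the factor $s$ the source maps to $\Fin$ through $\con(V_s)$. By conservativity, $\Fun_{\Fin}(\con(V_s),\con(U_s))$ is a Kan complex. The categories $\con(V_{s'})$ are weakly contractible. Hence restriction identifies the fiber with $\prod_sR(V_s,U_s)$. Applying this to $V$ and to each $V_s$ proves the first two statements.

For the last, take $V=S$. We have $R(*,M)\simeq M$, since $\con(*)=\Delta^1$ and the empty configuration is initial. So evaluation $R(S,M)\to\emb(S,M)$ is an equivalence. It is left inverse to the map in question.
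\end{proof}

Let $G$ be finite, and let $V\subset L$ be a multipatch with center $S$. Identify $\pi_L^{-1}V$ with $G\times V$. Put
\[ X=\emb(G\times S,E),\qquad Y=\map(G\times S,E), \]
\[ B=\prod_sR^G(V_s,M),\qquad B'=\prod_{g,s}R(\{g\}\times V_s,E). \]
The conjugation action on $B'$ is coinduced from the trivial group. So is the action on $Y$: taking $y$ to the function $g\mapsto g^{-1}y(g,-)$ identifies $Y$ with $\map(G,E^S)$, where $G$ permutes the coordinates. In particular $Y^G\simeq Y^{hG}$.

\begin{prop}\label{prop-reduction}
Lifting defines an equivariant map of cartesian squares
\[
\vcenter{\xymatrix@R=14pt{R^G(V,M)\ar[r]\ar[d] & B\ar[d]\\ X^G\ar[r] & Y^G}}
\quad\longrightarrow\quad
\vcenter{\xymatrix@R=14pt{R(G\times V,E)\ar[r]\ar[d] & B'\ar[d]\\ X\ar[r] & Y}}
\]
with trivial action on the first. It is the inclusion on the lower rows, and $B\to(B')^{hG}$ is an equivalence. Consequently $\Phi_V$ is a base change of $X^G\to X^{hG}$.
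\end{prop}

\begin{proof}
The second square is cartesian by lemma~\ref{lem-local}. So is the first, because $R^G(V,M)\simeq R(V,M)\times_{M^S}E^S$. The map between them comes from the naturality of $\Psi$ for the inclusions of $S$ and of the $V_s$ in $V$. On the lower rows it is the inclusion, by the square in theorem~\ref{thm-lift} and the last statement of lemma~\ref{lem-local}.

Projection to the factors with $g=1$ identifies $(B')^{hG}$ with $\prod_sR(V_s,E)$. By naturality, the factor $s$ of $B\to(B')^{hG}$ is then
\[ R^G(V_s,M)\longrightarrow R(\id_{V_s},\pi_M)\xrightarrow{\ \Psi\ }R(V_s,E). \]
The first arrow is an equivalence, since both sides are $R(V_s,M)\times_ME$. The second is a map over $E$, by evaluation at $s$. Given $e\in E$, choose a euclidean neighborhood $U$ on which $\pi_M$ is injective. This gives a bundle embedding $\id_U\to\pi_M$. By lemma~\ref{lem-local} it identifies the map of fibers over $e$ with $\Psi\colon R(\id_{V_s},\id_U)\to R(V_s,U)$. That is an equivalence by \eqref{eqn-identity}.
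\end{proof}

In particular $\Phi$ is an equivalence when $G$ is trivial.

\subsection{Finite $p$-groups}
We need the generalized Sullivan conjecture, in the form proved by Carlsson \cite{Carlsson}; see also \cite{DMN,Lannes}. Here $Z_p$ denotes the ordinary Bousfield--Kan $p$-completion, which agrees with $Z^\wedge$ if $Z$ is simply connected.

\begin{thm}\label{thm-sullivan}
If $G$ is a finite $p$-group and $Z$ is a finite dimensional $G$-CW complex, then $(Z^G)_p\to(Z_p)^{hG}$ is an equivalence.
\end{thm}

The conclusion passes to equivariant retracts. So it also holds when $Z$ is an equivariant covering space of an invariant open subset of $\map(G,N)$, where $N$ is a topological manifold and $G$ permutes the coordinates. Indeed, $N$ is a retract of an open subset $O$ of a euclidean space. Pull $Z$ back along the retraction $\map(G,O)\to\map(G,N)$. The result covers an invariant open subset of a linear representation, so it has an equivariant triangulation, and it has $Z$ as an equivariant retract.

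\begin{proof}[Proof of ``if'' in theorem~\ref{thm-descent}(i)]
It suffices to show that, for each multipatch $V$, the map
\[ R^G(V,M)^\wedge\to\big(R(G\times V,E)^\wedge\big)^{hG} \]
is an equivalence. It covers $B^\wedge\to((B')^\wedge)^{hG}$, which is an equivalence by proposition~\ref{prop-reduction} and (C1).

Take $b\in B$, with image $y\in Y^G$. Let $F_0$ and $F$ be the fibers over $y$ of $X^G\to Y^G$ and $X\to Y$. Since $m\ge3$, the inclusion of the complement of a finite set in $E$ is $2$-connected. By induction with the Fadell--Neuwirth fibrations, $F_0$ and $F$ are simply connected. By (C2) it remains to show that
\begin{equation}\label{eqn-fibers}
F_0^\wedge\longrightarrow(F^\wedge)^{hG}
\end{equation}
is an equivalence.

Let $N$ be the universal cover of the component of $Y^G=E^S$ containing $y$. Then $\tilde Y=\map(G,N)$ is the universal cover of the component of $Y$ containing $y$, and $\tilde Y^G=N$. Let $\tilde X\subset\tilde Y$ be the preimage of $X$. Then $\tilde X^G$ is the preimage of $X^G$ in $N$. The maps $\tilde X^G\to\tilde Y^G$ and $\tilde X\to\tilde Y$ have fibers $F_0$ and $F$, so all four spaces are simply connected. By (C2), \eqref{eqn-fibers} is the map of vertical fibers in
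\[
\xymatrix@R=14pt{
(\tilde X^G)^\wedge\ar[r]\ar[d] & (\tilde X^\wedge)^{hG}\ar[d]\\
(\tilde Y^G)^\wedge\ar[r] & (\tilde Y^\wedge)^{hG}.
}
\]
The horizontal arrows are equivalences by theorem~\ref{thm-sullivan}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-descent}(iii)]
Suppose first that $m\ge3$. Let $\mathcal N$ be the class of spaces $Z$ for which the degree $p$ map of $S^1$ induces a self-equivalence of $\map(S^1,Z)$. This class is closed under limits. Its members have uniquely $p$-divisible homotopy groups, and it contains all simple spaces with that property. By (C3) and lemma~\ref{lem-cosheaf}, the fibers of
\[ R^G(L,M)\to\hat R^G(L,M)\quad\text{and}\quad R(E_L,E)^{hG}\to\hat R(E_L,E)^{hG} \]
belong to $\mathcal N$. Since $\hat\Phi$ is an equivalence, each fiber of $\Phi$ is a fiber of a map between two of these. So it belongs to $\mathcal N$.

Now let $m\le2$. By proposition~\ref{prop-reduction} we must show that $X^G\to X^{hG}$ is an equivalence. Forgetting one orbit of $G\times S$ gives fibrations of $X$ and of $X^G$. Their fibers over a fixed point are $\emb(G,E')$ and its fixed point space, where $E'$ is $E$ with finitely many orbits removed. By induction we may therefore assume that $X=\emb(G,E)$ and $X^G=E$.

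We may work over one component $E_0$ of $Y^{hG}\simeq E$ at a time. The relevant part of $X$ is coinduced from $\emb(H,E_0)$, where $H$ is the stabilizer of $E_0$. So we may also assume that $E$ is connected and that $G$ is nontrivial. Then $E$ is aspherical, or else $E=S^2$ and $|G|=2$. In the second case $X^G\to X$ is a homotopy equivalence. The claim then says that $S^2\simeq\map(BG,S^2)$, which is Miller's theorem \cite{HMiller}.

In the first case the components of $X$ are aspherical, by the Fadell--Neuwirth fibrations. Consider the invariant components of $X$ and, for each of them, the conjugacy classes of lifts $\lambda$ of the action to its universal cover $\tilde X$. Let $\Gamma_\lambda$ be the group of deck transformations commuting with $\lambda$. Then
\[ X^G=\coprod_\lambda\tilde X^{\lambda(G)}/\Gamma_\lambda,\qquad X^{hG}\simeq\coprod_\lambda B\Gamma_\lambda. \]
It remains to see that $\tilde X^{\lambda(G)}$ is contractible. Since $\tilde X$ is contractible, theorem~\ref{thm-sullivan} shows that $\tilde X^{\lambda(G)}$ is nonempty and connected. So it is a component of the preimage of $X^G$. But $X^G=E$ is a retract of $X$, hence $\pi_1$-injective. Thus $\tilde X^{\lambda(G)}$ is the universal cover of $E$.
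\end{proof}

\begin{proof}[Proof of corollary~\ref{cor-smooth}]
For a smooth manifold $N$ let $\sD^s(N)$ be the poset of open subsets diffeomorphic to finite disjoint unions of euclidean spaces. The convergence theorem of Goodwillie, Klein and Weiss \cite{GW,GK} says that
\[ \emb^s(N,N')\simeq\lim_{V\in\sD^s(N)}\emb^s(V,N')\qquad\text{if }\dim N'-\dim N\ge3. \]
Sending $V$ to the object representing $h_V$ defines a functor $\gamma\colon\sD^s(N)\to\con(N)$. The morphisms in $W(\gamma)$ are the inclusions which are bijective on $\pi_0$, and these are isotopy equivalences. The space $\con(N)^\simeq$ is the union of the unordered configuration spaces of $N$. It is covered by the contractible open sets of configurations with exactly one point in each component of $V$. The Seifert--van Kampen theorem for this diagram shows that $\gamma$ is good. The slices of $\gamma$ have the same form, so $\gamma$ is a localization by lemma~\ref{lem-criterion} (compare \cite{AF,Arakawa}).

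Hence $V\mapsto\emb^s(V,E)$, on $\sD^s(E_L)$, is the restriction of a presheaf on $\con(E_L)$. The proof of lemma~\ref{lem-cosheaf} now gives
\[ \emb^s(E_L,E)\simeq\lim_{V\in\sD^s(L)}\emb^s(\pi_L^{-1}V,E). \]
The same formula holds for the fixed points, by convergence for $L$ and $M$, because $\emb^s(E_L,E)^G=\emb^s(L,M)\times_{\map(L,M)}\map(E_L,E)^G$.

Let $\mathrm{Fr}\to E$ be the bundle of tangent frames of length $\dim L$. Taking derivatives at the centers gives a map
\[ \emb^s(G\times V,E)\to X\times_Y\map(G\times S,\mathrm{Fr}), \]
which is an equivalence both on underlying spaces and on fixed points. The action on $\map(G\times S,\mathrm{Fr})$ is coinduced. So the map in the corollary is a limit of base changes of maps $X^G\to X^{hG}$. These have fibers in $\mathcal N$, by the previous proof with $L=S$, and $\mathcal N$ is closed under limits.
\end{proof}

\section{Where descent fails}\label{sec-fail}

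The next two propositions prove the ``only if'' statements in theorem~\ref{thm-descent}. Throughout, $m\ge3$.

\begin{prop}
Let $G$ be finite and nontrivial, let $L$ be a point and let $M=S^1\times\RR^{m-1}$. There is a principal $G$-covering of $M$ for which $\Phi$ is not an equivalence. If $G$ is not a $p$-group, it can be chosen so that $\hat\Phi$ is not an equivalence.
\end{prop}

\begin{proof}
Let $C\subset G$ be a subgroup of prime order $\ell$. Identify $C$ with $\frac1\ell\ZZ/\ZZ$, acting by translation on $E_0=\RR/\ZZ\times\RR^{m-1}$, and put $E=G\times_CE_0$. The map $\Phi$ is a section of $X^{hG}\to Y^{hG}\simeq E$. The fibers of $X\to Y$ over fixed points are coinduced from the fiber $F$ of $\emb(C,E_0)\to\map(C,E_0)$. So if $\Phi$ is an equivalence, then $F^{hC}$ is contractible. If $\hat\Phi$ is an equivalence, then $(F^\wedge)^{hC}$ is contractible.

Passing to universal covers identifies $F$ with the complement in $\map(C,\RR^m)$ of the affine subspaces
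\[ \Pi(g,h,a)=\{z\mid z_g-z_h=(a,0)\},\qquad g\ne h\in C,\quad a\in\RR,\quad a\equiv h-g \bmod\ZZ. \]
The group permutes the coordinates, and the origin is a fixed base point. The only coincidences among the subspaces are $\Pi(g,h,a)=\Pi(h,g,-a)$. Since $a\ne0$, it follows that $C$ permutes them freely. They form a locally finite arrangement of codimension $m$. Therefore $F$ is $(m-2)$-connected, and $P=\pi_{m-1}F$ is free abelian on their meridians. In particular $P$ is a nonzero free $\ZZ[C]$-module.

If $G$ is not a $p$-group, take $\ell\ne p$. Then $\ell$ is invertible on the homotopy groups of $F^\wedge$. So $\pi_{m-1}((F^\wedge)^{hC})$ is the group of invariants in the $p$-adic completion of $P$, which is nonzero.

For the statement about $\Phi$, take any $\ell$ and complete at $\ell$. By theorem~\ref{thm-descent}(i) for the group $C$, the space $(F^\wedge)^{hC}$ is now contractible. So $F^{hC}\simeq N^{hC}$, where $N$ is the fiber of $F\to F^\wedge$. By (C3),
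\[ \pi_{m-2}(N^{hC})\cong(\pi_{m-2}N)^C\cong(P^\wedge/P)^C, \]
where $P^\wedge$ is the $\ell$-adic completion. This is nonzero, because $P^\wedge/P$ has a direct summand $(\ZZ_\ell/\ZZ)[C]$.
\end{proof}

\begin{prop}
Let $G$ be countably infinite, let $L=\{0,1\}$ and let $M=(\RR^2\smin\ZZ)\times\RR^{m-2}$. For any connected principal $G$-covering of $M$, neither $\Phi$ nor $\hat\Phi$ is an equivalence.
\end{prop}

Such coverings exist, since $\pi_1M$ is free of countably infinite rank.

\begin{proof}
The universal cover of $E$ is $\RR^m$. Fix $e\in E$ and a base point in $E\smin Ge$, and put $Q=\ZZ[\pi_1E]$. For every $T\subset G$, the universal cover of $E\smin Te$ is $(m-2)$-connected and $\pi_{m-1}(E\smin Te)=\bigoplus_TQ$.

The space $R^G(L,M)$ fibers over $E$ with fiber $E\smin Ge$. So its $\pi_{m-1}$ is $\bigoplus_GQ$, and $\pi_{m-1}\hat R^G(L,M)$ is the $p$-adic completion of this group. In the same way $\pi_{m-1}\emb(\underline2,E)=Q$. Restricting to the pairs $\{(g,0),(1,1)\}\subset G\times L$ and reducing mod $p$ gives a homomorphism
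\[ \theta\colon\pi_{m-1}\big(\hat R(G\times L,E)^{hG}\big)\longrightarrow\prod_{g\in G}Q/p. \]
The composite $\theta\hat\Phi_*$ factors through the mod $p$ reduction of its source, so its image is $\bigoplus_GQ/p$. It therefore suffices to show that $\theta$ is onto, already on classes coming from $R(G\times L,E)^{hG}$.

By lemmas~\ref{lem-cosheaf} and~\ref{lem-local}, $R(G\times L,E)\simeq\lim_S\emb(S\times L,E)$, where $S$ runs over the finite subsets of $G$. Define
\[ E\smin S^{-1}Se\longrightarrow\emb(S\times L,E) \]
by sending $x$ to the embedding $(s,0)\mapsto se$, $(s,1)\mapsto sx$. These maps are natural in $S$. They are equivariant for left translation of $S$, which does not change $S^{-1}S$. So they induce a map
\[ H:=\lim_{T\subset G\text{ finite}}(E\smin Te)\longrightarrow R(G\times L,E)^{hG}, \]
whose restriction to $E\smin Ge$ agrees with $\Phi$. On the pair $\{(g,0),(1,1)\}$ it is given by $x\mapsto(ge,x)$. By the Milnor sequence, $\pi_{m-1}H$ maps onto $\lim_T\bigoplus_TQ=\prod_GQ$. Hence $\theta$ is onto, as required.
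\end{proof}

\end{document}
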